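# Markov equivalence of directed mixed graphs through a transitive relation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Directed mixed graphs with $\mu$-separation describe local independence in partially observed stochastic processes. Mogensen and Hansen proved that every Markov equivalence class of such graphs has a greatest element, whose edges are given by the potential parents and potential siblings of the independence model. We give a short, self-contained proof of this theorem. For each conditioning set, the independence model defines a relation on two copies of the node set. This relation is transitive for purely formal reasons, and it contains every step that a connecting walk can take. The greatest element is obtained directly from these two facts, and the conditions defining potential parents and siblings come from writing the relation out. The proof uses no inducing paths or routes, and it does not track how a new edge changes ancestry or how often it occurs on a walk.

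## 1. Introduction

Local independence expresses that the past of one process does not help to predict the immediate future of another, once the past of a third is known. The notion goes back to Schweder [12] and Aalen [1], and Didelez [3] developed its representation by directed graphs. To allow for unobserved processes, Mogensen and Hansen [11] introduced $\mu$-separation in directed mixed graphs (DMGs).

Different DMGs can have the same $\mu$-separations. The main result of [11], Theorem 5.9, says that each of the resulting equivalence classes has a greatest element, and describes its edges by seven conditions on the independence model. The original proof adds one edge at a time and repairs each connecting walk of the larger graph. It needs a reduction of walks to routes and a theory of inducing paths. It then distinguishes cases by the number, position and orientation of the occurrences of the new edge, and by the colliders that the edge opens.

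Mogensen [9] extended the theorem to coarser equivalence relations, using versions of the conditions for a fixed conditioning set. These include the condition called (p4′) below. Greatest elements for other separation criteria were found by Manten et al. [8] and by Kempf et al. [4], the latter by adapting the approach of [11]. The earlier argument closest to ours is in Mogensen's study of faithfulness for directed graphs [10, proof of Theorem 3.3]. It sorts connecting walks into types and shows, by induction on their length, that conditions of the same kind turn connection into dependence.

In this paper, we derive all the conditions from one relation, defined by the independence model. Its transitivity (Lemma 4.2) takes the place of both the repair of walks and the induction over types of walks. It treats directed and bidirected edges alike, and all new edges at once. The relation also shows in one step that the conditions are necessary (Lemma 4.3). One further observation (Lemma 4.8) gives the theorem with exactly the conditions of [11].

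We use two standard devices and prove both. Colliders may be taken to lie in the conditioning set, see Koster [6] and [11, Proposition 3.3]. Connection is then reachability between marked nodes, as in the Bayes-ball algorithm of Shachter [13]; see [2, 5] for recent uses. The idea of adding every step that is compatible with the possible pasts and futures of a state has a parallel in the universal automaton of a language [7].

Section 2 fixes the terminology, and Section 3 expresses $\mu$-connection as reachability. Section 4 introduces the transitive relation and leads up to the main result, Theorem 4.10. The proofs are collected in Section A, and they rely on no outside results.

## 2. Independence models and graph theory

Let $V$ be a finite set. An *independence model* $\mathcal I$ over $V$ is a set of triples $\langle A,B\mid C\rangle$ of subsets of $V$. It will be convenient to work with dependences, so for $\gamma,\delta\in V$ we write
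$$
\gamma\leadsto_C\delta \quad\text{if}\quad \langle\{\gamma\},\{\delta\}\mid C\rangle\notin\mathcal I .
$$

A *directed mixed graph* (DMG) on $V$ is a set of directed edges $\alpha\to\beta$ and bidirected edges $\alpha\leftrightarrow\beta$ between nodes of $V$. Loops are allowed, and two nodes may be joined by edges of several kinds. The edge $\alpha\to\beta$ has a *tail* at $\alpha$ and a *head* at $\beta$, while $\alpha\leftrightarrow\beta$ has a head at both ends. All graphs below have node set $V$, and $\mathcal G\subseteq\mathcal H$ means that $\mathcal H$ contains every edge of $\mathcal G$. We then call $\mathcal H$ a *supergraph* of $\mathcal G$.

A *walk* is a finite sequence of nodes in which consecutive nodes are joined by a specified edge, with a specified orientation if the edge is a directed loop. Nodes and edges may be repeated. A walk is *nontrivial* if it has at least one edge, and its *inverse* is the same walk read backwards. Each occurrence of a node, other than the first and the last of the sequence, is called an *inner node*. An inner node is a *collider* if the edges on both sides have a head at it, and a *noncollider* otherwise. The set $An(C)$ consists of the nodes with a directed path, possibly trivial, to a node of $C$.

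## 3. Directed mixed graphs and separation

### 3.1. $\mu$-separation

**Definition 3.1** ($\mu$-separation [11]). A nontrivial walk from $\gamma$ to $\delta$ is *$\mu$-connecting* given $C$ if $\gamma\notin C$, its last edge has a head at $\delta$, its colliders lie in $An(C)$, and its noncolliders lie outside $C$. The model $\mathcal I(\mathcal G)$ consists of the triples $\langle A,B\mid C\rangle$ for which $\mathcal G$ has no such walk from a node of $A$ to a node of $B$.

Thus, in $\mathcal I(\mathcal G)$, the statement $\gamma\leadsto_C\delta$ says that there is a $\mu$-connecting walk from $\gamma$ to $\delta$ given $C$. These statements determine $\mathcal I(\mathcal G)$.

We call a $\mu$-connecting walk *open* given $C$ if all its colliders lie in $C$. In other words, an open walk starts outside $C$ and ends with a head, and each inner node is in $C$ exactly when it is a collider. Openness does not refer to ancestry.

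**Proposition 3.2.** In $\mathcal I(\mathcal G)$, we have $\gamma\leadsto_C\delta$ if and only if $\mathcal G$ has an open walk from $\gamma$ to $\delta$ given $C$.

### 3.2. States and moves

Each node $\alpha$ has two *states*, $\alpha^{\mathsf t}$ and $\alpha^{\mathsf h}$. They record whether a walk has arrived at $\alpha$ with a tail or with a head. The first node of a walk is given the state $\mathsf t$. The following table defines the *moves* given $C$, where $\alpha=\beta$ is allowed.

| | Step of the walk | Move | Available if |
|---|---|---|---|
| (m1) | $\alpha\to\beta$ or $\alpha\leftrightarrow\beta$ | $\alpha^{\mathsf t}\mapsto\beta^{\mathsf h}$ | $\alpha\notin C$ |
| (m2) | $\alpha\to\beta$ | $\alpha^{\mathsf h}\mapsto\beta^{\mathsf h}$ | $\alpha\notin C$ |
| (m3) | $\alpha\leftrightarrow\beta$ | $\alpha^{\mathsf h}\mapsto\beta^{\mathsf h}$ | $\alpha\in C$ |
| (m4) | $\beta\leftarrow\alpha$ | $\beta^{\mathsf h}\mapsto\alpha^{\mathsf t}$ | $\alpha\notin C,\ \beta\in C$ |
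| (m5) | $\beta\leftarrow\alpha$ | $\beta^{\mathsf t}\mapsto\alpha^{\mathsf t}$ | $\alpha\notin C,\ \beta\notin C$ |

The moves of the edge $\alpha\to\beta$ are those available among (m1), (m2), (m4) and (m5). The moves of $\alpha\leftrightarrow\beta$ are those available among (m1), (m3) and their counterparts with $\alpha$ and $\beta$ interchanged. The moves of a graph are the moves of its edges.

**Proposition 3.3.** In $\mathcal I(\mathcal G)$, we have $\gamma\leadsto_C\delta$ if and only if a sequence of moves of $\mathcal G$ given $C$ leads from $\gamma^{\mathsf t}$ to $\delta^{\mathsf h}$.

## 4. Markov equivalence of DMGs

Two DMGs are *Markov equivalent* if they induce the same independence model, and $[\mathcal G]$ denotes the equivalence class of $\mathcal G$. We first construct the greatest element of $[\mathcal G]$, and then identify its edges with those described in [11].

### 4.1. Admissible edges

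Let $\mathcal I$ be an independence model and let $C\subseteq V$. To each state we attach a set of starting nodes and a set of final nodes:
$$
\begin{aligned}
\mathrm{In}_C(\alpha^{\mathsf t})&=\{\alpha\}, &\qquad \mathrm{Out}_C(\alpha^{\mathsf t})&=\{\delta:\alpha\leadsto_C\delta\},\\
\mathrm{In}_C(\alpha^{\mathsf h})&=\{\gamma:\gamma\leadsto_C\alpha\}, &\qquad \mathrm{Out}_C(\alpha^{\mathsf h})&=\{\alpha\}.
\end{aligned}
$$

**Definition 4.1** (Admissible edge). For states $x$ and $y$, we write $x\preceq_C y$ if
$$
\gamma\leadsto_C\delta\quad\text{for all }\gamma\in \mathrm{In}_C(x),\ \delta\in\mathrm{Out}_C(y).
$$
An edge is *admissible* in $\mathcal I$ if, for every $C$, each of its moves $x\mapsto y$ given $C$ satisfies $x\preceq_C y$. The DMG of all admissible edges is denoted by $\mathcal A(\mathcal I)$.

The definition involves only $\mathcal I$. Note that
$$
\gamma^{\mathsf t}\preceq_C\delta^{\mathsf h}\iff\gamma\leadsto_C\delta. \tag{4.1}
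$$

**Lemma 4.2.** The relation $\preceq_C$ is transitive.

**Lemma 4.3.** Every edge of $\mathcal G$ is admissible in $\mathcal I(\mathcal G)$.

By the second lemma, the admissible edges include those of every member of the class. By the first, they create no new connections. This already gives the greatest element.

**Proposition 4.4.** Let $\mathcal A=\mathcal A(\mathcal I(\mathcal G))$. Then $\mathcal A$ is a supergraph of every element of $[\mathcal G]$, and every DMG $\mathcal H$ with $\mathcal G\subseteq\mathcal H\subseteq\mathcal A$ belongs to $[\mathcal G]$.

**Example 4.5.** Let $\mathcal G$ have two nodes and the single edge $\alpha\leftrightarrow\beta$. Given $\emptyset$, the only dependences are $\alpha\leadsto_\emptyset\beta$ and $\beta\leadsto_\emptyset\alpha$. Hence $\mathrm{In}_\emptyset(\alpha^{\mathsf h})=\mathrm{Out}_\emptyset(\beta^{\mathsf h})=\{\beta\}$, and $\alpha^{\mathsf h}\preceq_\emptyset\beta^{\mathsf h}$ fails. The edge $\alpha\to\beta$ is therefore not admissible, because of its move (m2). Adding it would create the open walk $\beta\leftrightarrow\alpha\to\beta$.

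### 4.2. Potential siblings and potential parents

The next two definitions are Definitions 5.1 and 5.5 of [11], with inseparability written out and each implication contraposed.

**Definition 4.6** (Potential siblings). The nodes $\alpha$ and $\beta$ are *potential siblings* in $\mathcal I$ if, for all $C\subseteq V$ and $\gamma\in V$:

- (s1) $\alpha\leadsto_C\beta$ if $\alpha\notin C$, and $\beta\leadsto_C\alpha$ if $\beta\notin C$;
- (s2) if $\beta\in C$, then $\gamma\leadsto_C\beta$ implies $\gamma\leadsto_C\alpha$;
- (s3) if $\alpha\in C$, then $\gamma\leadsto_C\alpha$ implies $\gamma\leadsto_C\beta$.

**Definition 4.7** (Potential parent). The node $\alpha$ is a *potential parent* of $\beta$ in $\mathcal I$ if, for all $C\subseteq V\setminus\{\alpha\}$ and $\gamma,\delta\in V$:

- (p1) $\alpha\leadsto_C\beta$;
- (p2) $\gamma\leadsto_C\alpha$ implies $\gamma\leadsto_C\beta$;
- (p3) if $\beta\in C$, then $\gamma\leadsto_C\beta$ and $\alpha\leadsto_C\delta$ together imply $\gamma\leadsto_C\delta$;
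- (p4) $\beta\leadsto_{C\cup\{\alpha\}}\delta$ implies $\beta\leadsto_C\delta$.

Six of these seven conditions say literally that certain moves belong to $\preceq_C$. The exception is (p4), which involves two conditioning sets. In its place, the move (m5) asks for

- (p4′) if $\beta\notin C$, then $\alpha\leadsto_C\delta$ implies $\beta\leadsto_C\delta$.

The following lemma reconciles the two.

**Lemma 4.8.** Let $\alpha\ne\beta$ and $C\subseteq V\setminus\{\alpha,\beta\}$. Suppose that, in $\mathcal I(\mathcal G)$, the statement $\alpha\leadsto_C\beta$ holds and $\beta\leadsto_C\delta$ fails. Then $\beta\leadsto_{C\cup\{\alpha\}}\delta$ if and only if $\alpha\leadsto_C\delta$.

**Proposition 4.9.** In $\mathcal I(\mathcal G)$, the edge $\alpha\leftrightarrow\beta$ is admissible if and only if $\alpha$ and $\beta$ are potential siblings. The edge $\alpha\to\beta$ is admissible if and only if $\alpha$ is a potential parent of $\beta$.

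### 4.3. A Markov equivalent supergraph

Let $\mathcal N(\mathcal I)$ be the DMG that contains $\alpha\to\beta$ exactly when $\alpha$ is a potential parent of $\beta$ in $\mathcal I$, and $\alpha\leftrightarrow\beta$ exactly when $\alpha$ and $\beta$ are potential siblings in $\mathcal I$.

**Theorem 4.10** (Mogensen and Hansen [11, Theorem 5.9]). For every DMG $\mathcal G$, the graph $\mathcal N=\mathcal N(\mathcal I(\mathcal G))$ belongs to $[\mathcal G]$ and is a supergraph of each of its elements. Moreover, if $\mathcal G=\mathcal G_0\subseteq\mathcal G_1\subseteq\dots\subseteq\mathcal G_m=\mathcal N$, then every $\mathcal G_i$ is Markov equivalent to $\mathcal N$.

## 5. Discussion and conclusion

The proof rests on one feature of $\mu$-separation: every state is either a state in which connecting walks start or one in which they end. The independence model therefore records the connections out of each tail state and the connections into each head state. This is what makes $\preceq_C$ transitive.

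The proof of Proposition 4.4 treats one conditioning set at a time. Fix any collection $\mathcal C$ of subsets of $V$, and call two DMGs equivalent if they have the same $\mu$-separations given each $C\in\mathcal C$. Restricting $C$ to $\mathcal C$ in Definition 4.1 and in the proof shows that each such class has a greatest element. This recovers the result of [9] for these weak equivalences.

The construction still ranges over all conditioning sets, and we make no claim of computational efficiency. Deciding Markov equivalence of DMGs is coNP-complete [9].

## A. Proofs

*Proof of Proposition 3.2.* An open walk is $\mu$-connecting by definition. Conversely, take a $\mu$-connecting walk with a collider $\varepsilon\notin C$, and a shortest directed path from $\varepsilon$ to $C$. Only the last node of this path is in $C$. At the collider, insert the path followed by its inverse. The last node of the path becomes a collider in $C$. All other new occurrences, including the two of $\varepsilon$, are noncolliders outside $C$. The first and last edges of the walk are unchanged. Doing this at every collider outside $C$ gives an open walk. ∎

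*Proof of Proposition 3.3.* Label the nodes of a walk by their states. An inner node is a collider exactly when it has state $\mathsf h$ and the next edge has a head at it. So the walk is open if and only if its last state is $\mathsf h$ and it obeys two rules:

1. A node in state $\mathsf t$ is outside $C$.
2. An edge leaving a node in state $\mathsf h$ has a head there if the node is in $C$, and a tail otherwise.

The moves (m1)–(m5) are precisely the steps that obey these rules. Now apply Proposition 3.2. ∎

*Proof of Lemma 4.2.* Let $x\preceq_C y$ and $y\preceq_C z$. If $y=\beta^{\mathsf h}$, then $x\preceq_C y$ says that $\mathrm{In}_C(x)\subseteq\mathrm{In}_C(y)$, so $x\preceq_C z$ follows from $y\preceq_C z$. If $y=\beta^{\mathsf t}$, then $y\preceq_C z$ says that $\mathrm{Out}_C(z)\subseteq\mathrm{Out}_C(y)$, so $x\preceq_C z$ follows from $x\preceq_C y$. ∎

*Proof of Lemma 4.3.* Let $x\mapsto y$ be a move of $\mathcal G$ given $C$, and let $\gamma\in\mathrm{In}_C(x)$ and $\delta\in\mathrm{Out}_C(y)$. By Proposition 3.3, possibly empty sequences of moves lead from $\gamma^{\mathsf t}$ to $x$ and from $y$ to $\delta^{\mathsf h}$. Joining them by $x\mapsto y$ gives $\gamma\leadsto_C\delta$. ∎

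*Proof of Proposition 4.4.* Every element of $[\mathcal G]$ has the model $\mathcal I(\mathcal G)$, so it is contained in $\mathcal A$ by Lemma 4.3.

Let $\mathcal G\subseteq\mathcal H\subseteq\mathcal A$. Each move of $\mathcal G$ is a move of $\mathcal H$, so each dependence of $\mathcal I(\mathcal G)$ holds in $\mathcal I(\mathcal H)$. Conversely, suppose that moves of $\mathcal H$ given $C$ lead from $\gamma^{\mathsf t}$ to $\delta^{\mathsf h}$. Each of them belongs to the relation $\preceq_C$ of $\mathcal I(\mathcal G)$. Hence $\gamma^{\mathsf t}\preceq_C\delta^{\mathsf h}$ by Lemma 4.2, and $\gamma\leadsto_C\delta$ holds in $\mathcal I(\mathcal G)$ by (4.1). ∎

*Proof of Lemma 4.8.* Take an open walk from $\beta$ to $\delta$ given $C\cup\{\alpha\}$. By assumption it is not open given $C$, so it has $\alpha$ as an inner node. The part that starts at the last inner occurrence of $\alpha$ is open given $C$. Thus $\alpha\leadsto_C\delta$.

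Conversely, take shortest open walks given $C$ from $\alpha$ to $\beta$ and from $\alpha$ to $\delta$. Neither has $\alpha$ as an inner node, since the part starting there would be a shorter open walk. The inverse of the first walk, followed by the second, is a walk from $\beta$ to $\delta$ with exactly one inner occurrence of $\alpha$. If that occurrence were a noncollider, the walk would be open given $C$, contrary to assumption. It is therefore a collider, and the walk is open given $C\cup\{\alpha\}$. ∎

*Proof of Proposition 4.9.* By Definition 4.1, the requirement $x\preceq_C y$ reads as follows for the five moves, with $\gamma$ and $\delta$ ranging over $V$.

| Move | Requirement | For $\alpha\to\beta$ | For $\alpha\leftrightarrow\beta$ |
|---|---|---|---|
| (m1) | $\alpha\leadsto_C\beta$ | (p1) | first half of (s1) |
| (m2) | $\gamma\leadsto_C\alpha\Rightarrow\gamma\leadsto_C\beta$ | (p2) | |
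| (m3) | $\gamma\leadsto_C\alpha\Rightarrow\gamma\leadsto_C\beta$ | | (s3) |
| (m4) | $(\gamma\leadsto_C\beta\text{ and }\alpha\leadsto_C\delta)\Rightarrow\gamma\leadsto_C\delta$ | (p3) | |
| (m5) | $\alpha\leadsto_C\delta\Rightarrow\beta\leadsto_C\delta$ | (p4′) | |

In each row, the move is available for exactly the sets $C$ to which the named condition applies. Interchanging $\alpha$ and $\beta$ in the last column gives the second half of (s1), and (s2). This proves the claim for bidirected edges.

For directed edges, it remains to show that (p4) and (p4′) are equivalent when (p1) holds. Fix $C\subseteq V\setminus\{\alpha\}$ and $\delta\in V$. If $\beta\in C\cup\{\alpha\}$, then the premise of (p4) is false, and (p4′) is void or trivial. If $\beta\leadsto_C\delta$, both conditions hold. In the remaining case, their premises are equivalent by Lemma 4.8, and their conclusions are the same. ∎

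*Proof of Theorem 4.10.* By Proposition 4.9, $\mathcal N=\mathcal A(\mathcal I(\mathcal G))$. All the claims now follow from Proposition 4.4, taking $\mathcal H=\mathcal N$ and $\mathcal H=\mathcal G_i$. ∎
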